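\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}_{\scriptscriptstyle MHS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1:}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Torelli Theorems for the MHS on the Fundamental Group]
{A Sharp Torelli Theorem for the Mixed Hodge Structure on the
Fundamental Group of a Punctured Riemann Surface}
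\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14C34, 14H30; Secondary 14H40, 14F35}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus $g\ge1$ with $n$ points removed,
let $p\in X$, and let $J$ be the augmentation ideal of $\Z\pi_1(X,p)$. For a
single puncture $q$, Kaenders identified one piece of the extension given by
the weights $-1$ and $-2$ with the divisor class $2g\,q-2\,p-K$. We describe
the whole extension for every $n$, extract from it the class $q-p$ of each
puncture, and compute real periods between the weights $-1$ and $-3$. It
follows that for $n=1$ every isomorphism between rings $\Z\pi_1/J^4$ which
respects the mixed Hodge structures comes from a unique biholomorphism. No
polarization is assumed, there are no exceptions, and the exponent $4$ is
optimal in every genus $g\ge2$. We also obtain pointed Torelli theorems without
exceptions for $n=0$ and for $n\ge2$.
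\end{abstract}

\maketitle

\section*{Introduction}

Fix a compact Riemann surface $\bar X$ of genus $g\ge1$, a set $S\subset\bar X$
of $n\ge0$ punctures and a basepoint $p$ on $X:=\bar X\setminus S$. Let $J$ be
the augmentation ideal of $\Z\pi_1(X,p)$. Each of the rings
\[
A_k(X,p):=\Z\pi_1(X,p)/J^k
\]
carries Hain's mixed Hodge structure (MHS), and we ask how much of $(X,p)$ can
be read off from it.

For $n=0$, Hain and Pulte (\cite{Hai87}, \cite{Pul88}) showed that $A_3$
determines $(X,p)$, except that one pair of basepoints might be
indistinguishable. For $S=\{q\}$, Kaenders \cite{Kae01} proved that a rank one
piece of the extension given by the weights $-1$ and $-2$ is the element
$2g\,q-2\,p-K$ of $\Pic^0(\bar X)$, where $K$ is a canonical divisor. He also
showed that $A_3$, together with a polarization, determines $(X,p)$ up to one
alternative. Later Darmon, Rotger and Sols \cite{DRS12} expressed the whole
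extension for $n=1$ by algebraic cycles, and Eskandari \cite{Esk15} did so for
any two adjacent weights. Colombo \cite{Col02} and Sarkar and Sreekantan
\cite{SS14} related $J/J^4$ to regulators, and Arimatsu \cite{Ari26} extended
Kaenders' reciprocity law to a case with two punctures. To our knowledge,
neither the polarization nor the alternatives have been removed from the
Torelli theorems.

We first sharpen Kaenders' formula. For any $n$, the extension gives the class
$q-p$ of each puncture by a linear expression (see Theorem \ref{ext}). We then
go down to weight $-3$. There the real periods determine the polarization, and
they separate the points of the canonical curve (see Theorems \ref{periods} and
\ref{separate}).

Our main result is that {\it for $n=1$ every isomorphism of rings with MHS
$A_4(X,p)\to A_4(Y,r)$ is induced by a unique biholomorphism
$(X,p)\to(Y,r)$} (see Theorem \ref{T4}). For $A_3$ this fails in every genus
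$g\ge2$ (see Proposition \ref{sharp}). For $n=0$ the ring $A_4$ determines
$(X,p)$ without exception. For $n\ge2$ the ring $A_3$ already does so if the
loops around the punctures are marked (see Theorem \ref{T3}), and $A_5$ does so
without any marking if $g\ge2$ (see Theorem \ref{T5}).

Two questions are not settled here. We reduce Kaenders' alternative for the
polarized ring $A_3$ to the interchange of $p$ and $q$, but we do not decide
whether this case ever occurs (see Remark \ref{open}). Nor do we know whether
$A_5$ can be replaced by $A_4$ in Theorem \ref{T5}.

\section{Extensions, Potentials and the Theta Divisor}\label{one}

We write $H_1:=H_1(\bar X,\Z)$ and $H:=H^1(\bar X,\Z)$, and we represent
cohomology classes by harmonic forms. Put $a\cdot b:=\int_{\bar X}a\wedge b$.
For a tensor $\xi=\sum a_j\otimes b_j$ put
$\wedge\xi:=\sum a_j\wedge b_j$ and $\cup\xi:=\sum a_j\cdot b_j$. Let
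$\theta\in H_1\otimes H_1$ be the bilinear form $a\cdot b$ on $H$, and let
$\Omega$ be the space of holomorphic 1-forms on $\bar X$. By the Abel--Jacobi
theorem we may identify
\[
\Pic^0(\bar X)=\Hom(H,\R/\Z)=H_\R/H .
\]
Here the class $[\partial\Gamma]$ of the boundary of a 1-chain is
$c\mapsto\int_\Gamma c$, and $h\in H_\R$ gives $c\mapsto c\cdot h$.

We use the following facts from \cite{Hai87}. The MHS on $A_k(X,p)$ is
functorial, the product is a morphism, and $W_{-1}=J/J^k$. The complex dual of
$J/J^k$ consists of the iterated integrals of length $<k$ of smooth forms with
logarithmic poles along $S$ that are homotopy functionals. Such an integral lies
in $F^l$ if each of its words contains at least $l$ forms of type $(1,0)$. For
$x,y\in J$ we have
\begin{equation}\label{chen}
\int_{xy}w_1\cdots w_l=\sum_{0<j<l}\int_xw_1\cdots w_j\int_yw_{j+1}\cdots w_l .
\end{equation}
Let $\delta_q$ be a positively oriented loop around $q\in S$, and let $e_q$ be
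the class of $\delta_q-1$ in $\Gr^W_{-2}$. The ring $\Gr^WA_k$ is generated by
$\Gr^W_{-1}=H_1$ and the $e_q$, and for $k\ge3$
\begin{equation}\label{gr2}
\Gr^W_{-2}A_k=\Big((H_1\otimes H_1)\oplus\bigoplus_{q\in S}\Z e_q\Big)\Big/
\Z\Big(\theta-\sum_{q\in S}e_q\Big).
\end{equation}
For $n=1$ the weight filtration is $J$-adic and $\Gr^WA_k$ is the truncated
tensor algebra on $H_1$.

An {\it isomorphism} $\lambda:A_k(X,p)\to A_k(Y,r)$, where
$Y=\bar Y\setminus S'$, will always mean an isomorphism of rings and of MHSs.
For $k\ge3$ the ranks of $\Gr^W_{-1}$ and $\Gr^W_{-2}$ show that $X$ and $Y$
then have the same $g$ and $n$.

Dually, the weights $-1$ and $-2$ give an extension
\[
0\to H\to W_2(J/J^3)^*\to V\to0,\qquad
V:=\{(\xi,D)\in(H\otimes H)\oplus\Z^S\mid\cup\xi=\deg D\}.
\]
A functional $P$ is sent to the pair given by $P(xy)=\xi(x,y)$ for $x,y\in J$
and $D(q)=P(\delta_q)$. Since the weights are adjacent, Carlson's isomorphism
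\cite{Car80} takes the form $\Ext(V,H)=\Hom(V,H_\R/H)$. So the class of the
extension is a homomorphism
\[
m_X:V\to\Pic^0(\bar X).
\]
For $S=\emptyset$ we denote it by $m_p$. For $S=\{q\}$ we have $V=H\otimes H$
and denote it by $m_{pq}$. Let
$\mathfrak X=\sum_\nu(a_\nu\otimes b_\nu-b_\nu\otimes a_\nu)$ for a symplectic
basis $a_\nu,b_\nu$ of $H$. Kaenders' formula \cite[Theorem 1.2]{Kae01} reads
$m_{pq}(\mathfrak X)=[2g\,q-2\,p-K]$.

\begin{theorem}\label{ext}
There is a trilinear form $I_p:H^{\otimes3}\to\R/\Z$, which depends only on
$(\bar X,p)$ and satisfies $I_p(a,b,c)=I_p(b,c,a)$, such that for every $S$ and
all $(\xi,D)\in V$
\[
m_X(\xi,D)=I_p(\xi,\,\cdot\,)+[D-(\deg D)\,p].
\]
In particular, $m_X(\mathfrak X,D)=[D-2\,p-K]$ for every $D\in\Z^S$ of degree
$2g$. Moreover, for every $q\in S$ and all $a,b\in H$ with $a\cdot b=1$,
\begin{equation}\label{qp}
[q-p](a)=m_X(a\otimes b,q)(a)-m_X(a\otimes a,0)(b).
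\end{equation}
\end{theorem}

Thus $m_{pq}$ yields the classes $q-p$ and $(2g-2)p-K$ separately. The form
$I_p$ extends the pointed harmonic volume of Harris and Pulte (\cite{Har83},
\cite{Pul88}). For $n=1$ the first assertion is an analytic counterpart of the
description by cycles in \cite{DRS12}, \cite{Esk15}. Formula \eqref{qp} is what
the Torelli theorems require.

\begin{definition}
A {\it potential} on $(X,p)$ is a smooth function $u:X\to\C$ with $u(p)=0$ and
the following two properties. Near each puncture, with local coordinate $z$
centred there, $u$ is the sum of a constant multiple of $\log|z|^2$ and a smooth
function. On $X$ we have $\partial\dbar u=\wedge\xi$ for a tensor
$\xi\in\Omega\otimes\bar\Omega$. We call $u$ {\it smooth} if it extends smoothly
to $\bar X$. We put $P_u:=\int\xi+\partial u$, and we define endomorphisms $T_u$
of $\Omega$ and $\tilde T_u$ of $\bar\Omega$ by
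\[
(T_u\omega)\cdot\bar\psi=\omega\cdot(\tilde T_u\bar\psi)
=\int_{\bar X}u\,\omega\wedge\bar\psi\qquad(\omega,\psi\in\Omega).
\]
\end{definition}

The tensor $\xi$ is determined by $u$, since $\wedge$ is injective on
$\Omega\otimes\bar\Omega$. If $n\ge1$, every $\xi$ belongs to a potential. It
belongs to a smooth potential, which is then unique, exactly if $\cup\xi=0$.
Integrals of this kind occur in the regulators of \cite{Col02}, \cite{SS14} and
in Goncharov's description of real MHSs by Green functions \cite{Gon19}.

\begin{theorem}\label{periods}
Let $\lambda:A_4(X,p)\to A_4(Y,r)$ be an isomorphism and let
$L:H^1(\bar Y)\to H^1(\bar X)$ be the map induced by $\lambda^*$.
\begin{enumerate}
\item The equation $\lambda^*P_{u'}=P_u$ defines a bijection $u'\mapsto u$ from
the potentials on $(Y,r)$ to those on $(X,p)$. It satisfies $LT_{u'}=T_uL$ and
$L\tilde T_{u'}=\tilde T_uL$.
\item $L$ preserves the cup product.
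\end{enumerate}
\end{theorem}

\begin{theorem}\label{separate}
Let $g\ge2$ and $x,y\in\bar X$. If $u(x)=u(y)$ for all smooth potentials $u$,
then $x$ and $y$ have the same image under the canonical map. That is, either
$x=y$, or $\bar X$ is hyperelliptic and its involution exchanges $x$ and $y$.
\end{theorem}

Betts and Dogra \cite{BD19} study the analogous separation problem on the
reduction graph of a curve over a $p$-adic field. We now prove the three
theorems in turn.

\subsection{Extension Data}

Cut $\bar X$ along loops $\gamma_1,\dots,\gamma_{2g}$ based at $p$ into a polygon
$\mathcal F$ with $S$ in its interior and with boundary
$\prod_\nu[\gamma_\nu,\gamma_{g+\nu}]$. As in \cite{Kae01}, put
\[
\Pi(P;Q):=\sum_{\nu=1}^g\big(P(\gamma_\nu)Q(\gamma_{g+\nu})
-P(\gamma_{g+\nu})Q(\gamma_\nu)\big).
\]
For $c\in H$ let $\hat c$ be the primitive of $c$ on $\mathcal F$ that vanishes
at the initial vertex. Comparing identified sides gives
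$\Pi(\int c;\int\eta)=\int_{\partial\mathcal F}\hat c\,\eta$ for every 1-form
$\eta$ on $X$, closed or not. In particular $\Pi(\int a;\int b)=a\cdot b$.

Let $(\xi,D)\in V$. As $\cup\xi=\deg D$, there is a real function $v$ on $X$,
unique up to a constant, such that $\wedge\xi+d{*dv}=0$ and
$v-\frac{D(q)}{2\pi}\log|z|$ is smooth at each $q\in S$. On loops we have
\[
\int\xi+{*dv}=\int\xi-2i\,\partial v ,
\]
and this homotopy functional has the value $D(q)$ on $\delta_q$. It defines a
section of our extension. The left side shows that the section is real, and the
right side shows that it preserves $F^1$. It preserves $F^2$ because $v$ is
constant for $(\xi,D)\in F^2$. Hence
\begin{equation}\label{class}
m_X(\xi,D)(c)=\Pi\Big(\int c;\int\xi+{*dv}\Big)\mod\Z .
\end{equation}

\subsection{A Cyclic Reciprocity Law}\leavevmode

\pf{ of Theorem \ref{ext}}
Since $c$ is harmonic, $\int_{\bar X}c\wedge{*dv}=\int_{\bar X}dv\wedge{*c}=0$.
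Stokes' theorem on $\mathcal F$, with small discs around $S$ removed, therefore
gives
\[
\Pi\Big(\int c;\int{*dv}\Big)
=-\int_{\mathcal F}\hat c\,({\wedge\xi})+\sum_{q\in S}D(q)\,\hat c(q).
\]
By \eqref{class}, the first formula of the theorem holds with
\[
I_p(a,b,c):=\Pi\Big(\int c;\int ab\Big)-\int_{\mathcal F}\hat c\;a\wedge b
\mod\Z .
\]
This form does not depend on the polygon. Indeed, for two polygons apply the
formula to $S=\{q\}$ with $q$ on neither boundary.

We compute the iterated integral $\int_{\partial\mathcal F}abc$ in two ways.
Since $\partial\mathcal F$ is a closed path in $\mathcal F$, it equals
\[
-\int_{\partial\mathcal F}\hat a\,\hat c\;b
=-\int_{\mathcal F}\hat c\;a\wedge b+\int_{\mathcal F}\hat a\;b\wedge c .
\]
On the other hand, $\int abc$ is a function on the free group generated by the
$\gamma_j$, and \eqref{chen} holds for it. It takes integer values on the third
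power of the augmentation ideal of this group. Modulo that power,
$\partial\mathcal F-1$ equals $\sum_\nu(x_\nu x_{g+\nu}-x_{g+\nu}x_\nu)$ with
$x_j=\gamma_j-1$. Thus
\[
\int_{\partial\mathcal F}abc\equiv
\Pi\Big(\int a;\int bc\Big)-\Pi\Big(\int c;\int ab\Big)\mod\Z .
\]
Comparing the two results gives $I_p(a,b,c)=I_p(b,c,a)$. In particular
$I_p(a,a,b)=I_p(a,b,a)$, which proves \eqref{qp}. Finally, Kaenders' formula
says that $I_p(\mathfrak X,\,\cdot\,)=[(2g-2)p-K]$, and this gives
$m_X(\mathfrak X,D)$. \qed

\subsection{Periods in Weight $-3$}

Let $u$ be a potential with tensor $\xi=\sum_j\omega_j\otimes\bar\psi_j$, and let
$\omega,\psi\in\Omega$. We have
$d\partial u=-\wedge\xi=-d\dbar u$, and two 1-forms of the same type have
exterior product zero. Hence $P_u$ and
\[
R_{\omega,u}:=\int\omega\,\xi+\omega\,\partial u\ \in F^2,\qquad
\tilde R_{u,\psi}:=\int\xi\,\bar\psi-\dbar u\,\bar\psi\ \in\bar F^2
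\]
are homotopy functionals. As $\int du$ vanishes on loops,
$P_u=\int\xi-\dbar u$, and so $P_u\in F^1\cap\bar F^1$. The value of $P_u$ on
$\delta_q$ is $2\pi i$ times the coefficient of $\log|z|^2$ in $u$ at $q$.

\begin{lemma}\label{R}
$R_{\omega,u}+\int T_u\omega\in\bar F^1$ and
$\tilde R_{u,\psi}+\int\tilde T_u\bar\psi\in F^1$.
\end{lemma}

\pf{}
Suppose that $u-c\log|z|^2$ is smooth at a puncture, and let $\hat\omega$ be the
local primitive of $\omega$ vanishing there. Then
$u\omega-\partial(c\,\hat\omega\log|z|^2)$ is smooth at that puncture. Cutting
off and applying Hodge theory on $\bar X$, we obtain
$u\omega=\tau+\partial\varphi$, where $\tau\in\Omega$ and
$\varphi-c\,\hat\omega\log|z|^2$ is smooth at each puncture. Since $\varphi$ is
bounded, $\int_{\bar X}\partial\varphi\wedge\bar\psi=0$ for all $\psi\in\Omega$.
Therefore $\tau=T_u\omega$.

Because $u(p)=0$, the iterated integral $\int\omega\,du$ equals
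$-\int(u\omega)$ on loops at $p$. Also $\int\partial\varphi=-\int\dbar\varphi$ on
loops. Consequently
\[
R_{\omega,u}+\int T_u\omega=\int\omega\,\xi-\omega\,\dbar u+\dbar\varphi .
\]
The complex conjugates of the forms on the right have at most logarithmic poles,
and every word contains a form of type $(0,1)$. So this functional is in
$\bar F^1$.

In the same way $u\bar\psi=\tilde T_u\bar\psi+\dbar\tilde\varphi$, where
$\partial\tilde\varphi$ has at most logarithmic poles. Using
$\int du\,\bar\psi=\int(u\bar\psi)$ we find
\[
\tilde R_{u,\psi}+\int\tilde T_u\bar\psi
=\int\xi\,\bar\psi+\partial u\,\bar\psi+\partial\tilde\varphi\ \in F^1 .
\]
This proves the lemma. \qed

\medskip
The next lemma rests on the positivity of the Dirichlet integral, which also
underlies the invariant of Kawazumi \cite{Kaw08} and Zhang \cite{Zha10}.

\begin{lemma}\label{schur}
\begin{enumerate}
\item Let $\omega,\psi\in\Omega$ be nonzero with $\omega\cdot\bar\psi=0$, and let
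$u$ be the smooth potential with tensor $\psi\otimes\bar\omega$. Then
$(T_u\omega)\cdot\bar\psi$ is nonzero and purely imaginary.
\item Let $\beta$ be a bilinear form on $\Omega\times\bar\Omega$ with
$\beta(T_u\omega,\bar\psi)=\beta(\omega,\tilde T_u\bar\psi)$ for all
$\omega,\psi\in\Omega$ and all smooth potentials $u$. Then $\beta$ is a multiple
of the cup product.
\end{enumerate}
\end{lemma}

\pf{}
(i) Conjugating $\partial\dbar u=\psi\wedge\bar\omega$ gives
$\partial\dbar\bar u=\omega\wedge\bar\psi$. Hence
\[
(T_u\omega)\cdot\bar\psi=\int_{\bar X}u\,\partial\dbar\bar u
=-\int_{\bar X}\partial u\wedge\overline{\partial u},
\]
and $\partial u\ne0$ since $\psi\wedge\bar\omega\ne0$.

(ii) Write $\beta(\omega,\bar\psi)=(E\omega)\cdot\bar\psi$. The hypothesis says
that $E$ commutes with all these $T_u$, so they preserve every eigenspace $U\ne0$
of $E$. If $U\ne\Omega$, choose $0\ne\omega\in U$ and $\psi\ne0$ with
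$U\cdot\bar\psi=0$. Then $(T_u\omega)\cdot\bar\psi=0$ for all smooth $u$, which
contradicts (i). \qed

\pf{ of Theorem \ref{periods}}
(i) The functionals that vanish on $J^2$ form the sub-MHS $H^1(X)$. We first
characterize the $P_u$ as the elements $P$ of $F^1\cap\bar F^1$ for which
$P(xy)=\xi(x,y)$ on $J\times J$ with some $\xi\in\Omega\otimes\bar\Omega$.

Let $P$ be such an element. If $n=0$, then $\cup\xi=0$ by \eqref{gr2}. So in any
case $\xi$ belongs to a potential $u$, and $P-P_u$ lies in the subspace
$F^1\cap\bar F^1$ of $H^1(X,\C)$. This subspace meets $H_\C$ trivially, so it has
dimension at most $\max(n-1,0)$. It therefore consists of the $P_h$ with $h$ a
harmonic potential. This proves the characterization, which is visibly preserved
by $\lambda^*$. Moreover $P_u$ determines $u$, since it determines the tensor and
the singularities. We obtain the asserted bijection, and the tensor of $u$ is the
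image under $L\otimes L$ of the tensor of $u'$.

Since $F^2H^1(X)=0$, an element of $F^2$ is determined by its values on the
products $xy$ with $x,y\in J$. Hence $\lambda^*$ maps $\int\omega\,\omega'$ to
$\int L\omega\,L\omega'$ for holomorphic forms $\omega,\omega'$ on $\bar Y$. By
\eqref{chen},
\[
R_{\omega,u}(xy)=\Big(\int_x\omega\Big)P_u(y)
+\sum_j\int_x\omega\,\omega_j\int_y\bar\psi_j .
\]
It follows that $\lambda^*R_{\omega,u'}=R_{L\omega,u}$. Lemma \ref{R} now shows
that $LT_{u'}\omega-T_uL\omega$ lies in $\Omega\cap\bar F^1$, which is zero.
Likewise an element of $\bar F^2$ is determined by its values on products, and
\[
\tilde R_{u,\psi}(xy)=P_u(x)\int_y\bar\psi
+\sum_j\int_x\omega_j\int_y\bar\psi_j\,\bar\psi .
\]
So $\lambda^*\tilde R_{u',\psi}=\tilde R_{u,L\psi}$, and Lemma \ref{R} gives
$L\tilde T_{u'}=\tilde T_uL$.

(ii) By (i), the form $\beta(a,b):=L^{-1}a\cdot L^{-1}b$, restricted to
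$\Omega\times\bar\Omega$, satisfies the hypothesis of Lemma \ref{schur}(ii). Both
$\beta$ and the cup product are alternating and have $\Omega$ and $\bar\Omega$ as
isotropic subspaces. So they are proportional on $H_\C$. Both are unimodular
polarizations of $H$, hence they are equal. \qed

\subsection{The Theta Divisor}

We express a difference $u(x)-u(y)$ as an integral of a nonnegative function over
the theta divisor. The tools are its symmetry and its Gauss map, which is familiar
from Andreotti's proof of the Torelli theorem \cite{And58}.

\pf{ of Theorem \ref{separate}}
Assume $x\ne y$ and put $d:=g-1$. Give $\Omega$ the hermitian product
$i\,\omega\cdot\bar\psi$. For $w\in\bar X$ let $\Omega_w\subset\Omega$ be the
hyperplane of forms vanishing at $w$. Choose a unit normal $\beta_w$ of
$\Omega_w$ and an orthonormal basis $\alpha_1,\dots,\alpha_d$ of $\Omega_w$, and
put $\alpha_w:=\alpha_1\wedge\dots\wedge\alpha_d\in\bigwedge^d\Omega$. We have to
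show that $\Omega_x=\Omega_y$.

Let $\Theta^0$ be the smooth locus of the theta divisor in $\Pic^d(\bar X)$. We
identify it with the dense open set of effective divisors $D$ of degree $d$ with
$h^0(D)=1$. For $D\in\Theta^0$ there is a nonzero form $\omega_D\in\Omega$, unique
up to a factor, whose divisor is $D+D'$ with $D'$ effective. The map $D\mapsto D'$
is the restriction to $\Theta^0$ of the involution $D\mapsto K-D$ of
$\Pic^d(\bar X)$.

Regard $\alpha_w$ as a translation invariant $d$-form on $\Pic^d(\bar X)$. Let
$\nu_w$ be the probability measure on $\Theta^0$ proportional to $|\alpha_w|^2$.
The involution multiplies $\alpha_w$ by $(-1)^d$, so
\begin{equation}\label{symm}
\nu_w\text{ is invariant under }D\mapsto D'.
\end{equation}

Let $h$ be a real harmonic function on $\bar X\setminus\{x,y\}$ with the
singularities $\log|z|^2$ at $x$ and $-\log|z|^2$ at $y$. Extend it additively to
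divisors. The pullback of $\alpha_w$ to $\bar X^d$ is $\det(\alpha_j(z_k))$.
Expanding this determinant and using orthonormality, we get
\begin{equation}\label{mean}
\int_{\Theta^0}h(D)\,d\nu_w
=\sum_{j=1}^di\int_{\bar X}h\,\alpha_j\wedge\bar\alpha_j
=t-i\int_{\bar X}h\,\beta_w\wedge\bar\beta_w .
\end{equation}
Here $t$ is the trace of the hermitian form
$i\int h\,\omega\wedge\bar\psi$ on $\Omega$, so it does not depend on $w$.

The tangent space of $\Theta^0$ at $D$ is the hyperplane annihilated by
$\omega_D$. On it, the ratio of $\alpha_x$ to $\alpha_y$ is
$(\alpha_x\wedge\omega_D)/(\alpha_y\wedge\omega_D)$. The linear map
$\omega\mapsto\alpha_w\wedge\omega$ has kernel $\Omega_w$. So, in fixed local
coordinates at $x$ and $y$, the density $\rho:=d\nu_x/d\nu_y$ is a constant
multiple of $|\omega_D(x)/\omega_D(y)|^2$.

For a meromorphic function $\phi$ with no zero or pole at $x$ and $y$, Green's
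formula gives $\log|\phi(x)/\phi(y)|^2=h(\operatorname{div}\phi)$. We apply this
to $\phi=\omega_D/\omega_0$, with a fixed $\omega_0$ that vanishes at neither
point. The result is that almost everywhere
\begin{equation}\label{rho}
\log\rho(D)=h(D)+h(D')+\text{const}.
\end{equation}

Now let $u$ be the smooth potential with tensor
$\beta_y\otimes\bar\beta_y-\beta_x\otimes\bar\beta_x$. Green's formula says
$2\pi\,(u(x)-u(y))=i\int_{\bar X}h\,\partial\dbar u$. Using first \eqref{mean},
and then \eqref{symm} and \eqref{rho}, we obtain
\[
4\pi\,\big(u(x)-u(y)\big)=2\int_{\Theta^0}h(D)\,(d\nu_x-d\nu_y)
=\int_{\Theta^0}(\rho-1)\log\rho\;d\nu_y .
\]
The last integrand is nonnegative and vanishes only where $\rho=1$. So if
$u(x)=u(y)$, the meromorphic function $\alpha_x/\alpha_y$ on $\bar X^d$ has
constant modulus, and hence is constant. As
$\bigwedge^d\Omega\subset\Omega^{\otimes d}$ injects into the $d$-forms on
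$\bar X^d$, the vectors $\alpha_x$ and $\alpha_y$ are proportional. This means
$\Omega_x=\Omega_y$. \qed

\section{Pointed Torelli Theorems without Exceptions}

We now apply Section \ref{one} to an isomorphism
$\lambda:A_k(X,p)\to A_k(Y,r)$, where $Y=\bar Y\setminus S'$. We begin with the
two known results that are needed.

\subsection{The Theorems of Torelli and of Hain and Pulte}

The classical Torelli theorem says that every isomorphism of polarized Hodge
structures $H_1(\bar X)\to H_1(\bar Y)$ is $\pm f_*$ for a biholomorphism $f$
(see \cite[Theorem 12.1]{Mil86}). Suppose that $\lambda$ preserves the
intersection form. By Theorem \ref{periods} this is automatic for $k\ge4$. We may
then identify $\bar Y$ with $\bar X$ so that $\lambda$ acts on $H_1$ as a sign
$\varepsilon$. We may arrange $\varepsilon=1$ unless $g\ge3$ and $\bar X$ is not
hyperelliptic. For $g=1$ we may also arrange $r=p$ by a translation. After these
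choices we call $\lambda$ {\it normalized}.

\begin{theorem}[Hain, Pulte; see {\cite[Theorem 2.1]{Kae01}}]\label{HP}
For $g\ge2$, the assignment $[p-p']\mapsto m_p-m_{p'}$ defines an injective
homomorphism on $\Pic^0(\bar X)$.
\end{theorem}

We also note a rigidity property. For $n\ge1$ and $k\ge3$, an automorphism
$\lambda$ of $A_k(X,p)$ that fixes $H_1$ and all $e_q$ is the identity. Indeed,
$\lambda-1$ is a morphism of MHSs that vanishes on $\Gr^W$, and $A_k$ is torsion
free. Furthermore, a biholomorphism of pointed surfaces is determined by its
action on $H_1$.

\subsection{The Third Power of $J$}

We say that $\lambda$ {\it respects the punctures} if it maps the set of classes
$e_q$, $q\in S$, onto the set of classes $e_s$, $s\in S'$. By \eqref{gr2} it then
preserves the intersection form. For $n=1$ the two conditions are equivalent, and
they amount to the polarization hypothesis of \cite{Kae01}.

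\begin{theorem}\label{T3}
Let $n\ge1$ and let $\lambda:A_3(X,p)\to A_3(Y,r)$ be an isomorphism that respects
the punctures. If $n\ge2$, then $\lambda$ is induced by a unique biholomorphism
$(X,p)\to(Y,r)$. The same holds for $S=\{q\}$, except possibly when $g\ge3$,
$\bar X$ is not hyperelliptic, $m_p=-m_q$ and
$(Y,r)\cong(\bar X\setminus\{p\},q)$.
\end{theorem}

\pf{}
Normalize $\lambda$ and write $\lambda(e_q)=e_{q'}$. Then $\lambda^*$ maps
$(\xi,(\cup\xi)q')$ to $(\xi,(\cup\xi)q)$ and acts on $H$ as $\varepsilon$. Hence
$m_X(\xi,(\cup\xi)q)=\varepsilon\,m_Y(\xi,(\cup\xi)q')$ for all $\xi$. Taking
$\cup\xi=0$, and then using \eqref{qp}, we get
\[
m_p=\varepsilon\,m_r,\qquad[q-p]=\varepsilon\,[q'-r]\quad\text{for all }q\in S.
\]
Let $\varepsilon=1$. Then $p=r$, by Theorem \ref{HP} if $g\ge2$ and by the
normalization if $g=1$. So $q=q'$ for all $q$, and $\lambda$ is the identity by
rigidity.

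Let $\varepsilon=-1$. Then $\bar X$ has no pencil of degree two, so the linearly
equivalent divisors $q+q'$ and $p+r$ are equal. Since $q\ne p$, we find $q=r$ and
$q'=p$. As this holds for every $q\in S$, we have $n=1$, and we are in the
exceptional case. \qed

\begin{remark}\label{open}
So for $n=1$ the polarized ring $A_3$ always determines $\bar X$ with the
unordered pair $\{p,q\}$. By Theorem \ref{HP}, a non-hyperelliptic surface has at
most one pair with $m_p=-m_q$. This is also the condition for an exception in the
theorem of Hain and Pulte, and it forces the harmonic volume to vanish
\cite{Pul88}. We do not know whether such a pair exists (cf.~\cite{Tad17}).
\end{remark}

\subsection{The Fourth Power of $J$}

\begin{theorem}\label{T4}
\begin{enumerate}
\item For $n=1$, every isomorphism $A_4(X,p)\to A_4(Y,r)$ is induced by a unique
biholomorphism $(X,p)\to(Y,r)$.
\item For $n=0$, if $A_4(X,p)$ and $A_4(Y,r)$ are isomorphic, then
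$(X,p)\cong(Y,r)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{base}
Let $g\ge2$ and $k\ge4$. Let $\lambda$ be normalized, and assume that it maps each
$e_q$ into the span of the $e_s$. If $u'$ is a smooth potential on $(Y,r)$, then
$u'(p)=0$ and $\lambda^*P_{u'}=P_{u'}$. In particular $p$ and $r$ have the same
image under the canonical map.
\end{lemma}

\pf{}
Write $\lambda^*P_{u'}=P_u$ as in Theorem \ref{periods}. Since $\varepsilon^2=1$,
the potentials $u$ and $u'$ have the same tensor. As $P_{u'}$ vanishes on all
$e_s$, the functional $P_u$ vanishes on all $e_q$, so $u$ is smooth. Hence
$u=u'-u'(p)$ and $T_u=T_{u'}-u'(p)\operatorname{id}$. But $T_u=T_{u'}$ by Theorem
\ref{periods}, so $u'(p)=0=u'(r)$. Now apply Theorem \ref{separate}. \qed

\pf{ of Theorem \ref{T4}}
By Theorem \ref{periods}(ii) we can normalize $\lambda$. The hypothesis of Lemma
\ref{base} on the $e_q$ is empty for $n=0$, and it holds for $n=1$ because
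$e_q=\theta$.

(ii) If $g=1$, we already have $r=p$. If $g\ge2$, Lemma \ref{base} shows that the
identity or the hyperelliptic involution maps $p$ to $r$.

(i) The reduction of $\lambda$ modulo $J^3$ respects the puncture. If
$\varepsilon=-1$, then $\bar X$ is not hyperelliptic, and the proof of Theorem
\ref{T3} gives $r=q$. Lemma \ref{base} gives $r=p$, which is absurd. So
$\varepsilon=1$, and the same proof gives $(Y,r)=(X,p)$. By rigidity $\lambda$ is
the identity. \qed

\medskip
The exponent $4$ in (i) cannot be lowered.

\begin{proposition}\label{sharp}
For every $g\ge2$ there is a once punctured $(X,p)$ of genus $g$ such that
$A_3(X,p)$ has infinitely many automorphisms. In genus $2$ there are arbitrarily
many pairwise non-isomorphic once punctured $(X,p)$ with isomorphic $A_3$.
\end{proposition}

\pf{}
Let $n=1$. An isomorphism $\ell:H_1(\bar X)\to H_1(\bar Y)$ of Hodge structures
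that identifies $m_{pq}$ with $m_{rs}$ lifts to an isomorphism of the MHSs $J/J^3$
which is $\ell\otimes\ell$ on $J^2/J^3$. The lift is multiplicative, because the
product on $J/J^3$ factors through $H_1\otimes H_1$. So it gives an isomorphism of
the rings $A_3$.

If $p$ and $q$ are Weierstrass points of a hyperelliptic surface, the involution
shows that $m_{pq}=-m_{pq}$. Thus $m_{pq}$ lies in the 2-torsion subgroup of
$\Ext(H\otimes H,H)$, which has order $2^{8g^3}$.

For the curve $y^2=x^{2g+1}+1$, the endomorphism ring of the Hodge structure $H_1$
contains $\Z[t]/(1+t+\dots+t^{2g})$. For $g\ge2$ this order has infinitely many
units by Dirichlet's theorem. A subgroup of finite index fixes $m_{pq}$, which
proves the first assertion.

By Hayashida and Nishi (\cite{HN65}, \cite{Hay68}), there is no bound on the number
of non-isomorphic curves of genus $2$ whose Jacobians are isomorphic as unpolarized
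abelian varieties. Choose two Weierstrass points on each curve of such a
collection, and identify all the Hodge structures $H_1$. The classes $m_{pq}$ take
at most $2^{64}$ values, so the pigeonhole principle proves the second assertion.
\qed

\subsection{Several Punctures without a Marking}

\begin{theorem}\label{T5}
Let $g\ge2$ and let $n$ be arbitrary. If $A_5(X,p)$ and $A_5(Y,r)$ are isomorphic,
then $(X,p)\cong(Y,r)$.
\end{theorem}

\pf{}
By Theorem \ref{T4} we may assume $n\ge2$. Normalize $\lambda$. For $s\in S'$ let
\[
\lambda_s:A_5(X,p)\to A_5(\bar X\setminus\{s\},r)
\]
be $\lambda$ followed by the map that fills in the other punctures of $Y$. By Lemma
\ref{technical} below, $\lambda_s(e_q)=c_{qs}\theta$ with $c_{qs}\in\R$. By
\eqref{gr2} this means that $\lambda(e_q)=\sum_sc_{qs}e_s$. Since the $e_q$ are
linearly independent, the square matrix $(c_{qs})$ is invertible. Lemma
\ref{base} now applies, so $p$ and $r$ lie in one fibre of the canonical map.

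Suppose that $c_{qs}\ne0$, and take $b_q$ and $b_s$ as in Lemma \ref{technical},
for $X$ and for $\bar X\setminus\{s\}$ respectively. The morphism $\lambda_s$
commutes with the operator $\Lambda$ of that lemma. Hence
$[\lambda_s(b_q),\theta]=\Lambda\theta=[b_s,\theta]$ in the tensor algebra, and so
$\lambda_s(b_q)-b_s$ is a multiple of $\theta$. Apply $P_u$ for a smooth potential
$u$ on $(Y,r)$. It kills $\theta$, and Lemmas \ref{base} and \ref{technical} give
$u(q)=u(s)$. By Theorem \ref{separate}, the points $q$ and $s$ lie in one fibre of
the canonical map. As $(c_{qs})$ is invertible, each fibre meets $S$ and $S'$ in
the same number of points.

A fibre that meets $S$ in two points is contained in both $S$ and $S'$. Consider a
fibre that meets $S$ only in $q$ and $S'$ only in $s$. Then $\lambda_s$ kills
$e_{q'}$ for all $q'\ne q$. The ring $\Gr^WA_5(X,p)$ is generated by these classes
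and $H_1$. So $\lambda_s$ and the natural map to $A_5(\bar X\setminus\{q\},p)$ have
the same kernel on $\Gr^W$. By strictness, $\lambda_s$ factors through a surjection
\[
A_5(\bar X\setminus\{q\},p)\to A_5(\bar X\setminus\{s\},r).
\]
This is an isomorphism, since both groups are free of the same rank, and it is
normalized. The proof of Theorem \ref{T4}(i) gives $p=r$ and $q=s$.

We conclude that $S=S'$, and that $p=r$ if a fibre of the second kind exists. If
none exists, $\bar X$ is hyperelliptic and $S$ is stable under the involution. Then
the identity or the involution maps $(X,p)$ to $(Y,r)$. \qed

\subsection{A Technical Lemma}

A real MHS has Deligne's bigrading $I^{a,b}\subset F^a\cap W_{a+b}$. It is
functorial and compatible with tensor products and duals. Moreover
$\overline{I^{b,a}}$ and $I^{a,b}$ agree modulo $\bigoplus_{k<a,\,l<b}I^{k,l}$ (see
\cite[Theorem 2.13]{CKS86}). For $x\in\Gr^W$ of type $(a,b)$, let $x'\in I^{a,b}$
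and $x''\in\overline{I^{b,a}}$ be its lifts. Define $\Lambda x$ to be the class of
$x''-x'$ in $\Gr^W_{a+b-2}$.

The operator $\Lambda$ has type $(-1,-1)$, commutes with morphisms and obeys the
Leibniz rule on tensor products. It satisfies $\Lambda\bar x=-\overline{\Lambda x}$,
and on the dual MHS it is minus the transpose. It can be computed by the following
rule.

\medskip\noindent
$(*)$ {\it If $R'\in F^a\cap W_{a+b}$ and $R''\in\bar F^b\cap W_{a+b}$ lift $x$ and
$R''-R'\in W_{a+b-2}$, then $\Lambda x$ is the component of type $(a-1,b-1)$ of the
class of $R''-R'$.}

\medskip\noindent
Indeed, $R'-x'\in F^a$ and $R''-x''\in\bar F^b$ have the same class in
$\Gr^W_{a+b-1}$, where $F^a\cap\bar F^b=0$. So both lie in $W_{a+b-2}$, and there
neither has a component of type $(a-1,b-1)$.

\begin{lemma}\label{technical}
\begin{enumerate}
\item For $q\in S$ there is an element $b_q\in\Gr^W_{-2}A_5(X,p)_\C$ of type
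$(-1,-1)$ such that $\Lambda e_q=[b_q,e_q]$, and such that $P_u(b_q)=u(q)$ for all
smooth potentials $u$.
\item Let $n=1$ and $g\ge2$. Let $\zeta,b\in H_1\otimes H_1\otimes\C$ be of type
$(-1,-1)$, with $\zeta$ real and $\Lambda\zeta=[b,\zeta]$ in $\Gr^WA_5(X,p)_\C$.
Then $\zeta\in\R\theta$.
\end{enumerate}
In particular, $\lambda_s(e_q)\in\R\theta$ in the proof of Theorem \ref{T5}.
\end{lemma}

\pf{}
(i) Choose a nonzero tangent vector $v$ at $q$. We use the following properties of
tangential basepoints (\cite[\S15]{Del89}, \cite{Hai20}). The truncated group ring
at $v$ and the truncated module $M$ of paths from $p$ to $v$ carry MHSs.
Composition of paths is a morphism, and so is the map from $M$ to the module of
paths from $p$ to $q$ in $\bar X$. The logarithm of the small loop at $v$ spans a
copy of $\R(1)$.

Let $e$ be the class of this logarithm in $\Gr^W_{-2}$, so that $\Lambda e=0$. Let
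$\mathbf 1\in\Gr^W_0M$ be the class of a path. Then $\Gr^WM$ is free on $\mathbf 1$
over $\Gr^WA_5(X,p)$, and $e_q\mathbf 1=\mathbf 1e$. Define $b_q$ by
$\Lambda\mathbf 1=b_q\mathbf 1$. The Leibniz rule gives
$(\Lambda e_q)\mathbf 1+e_qb_q\mathbf 1=b_qe_q\mathbf 1$, which is the first
formula.

Let $u$ be smooth, with tensor $\xi$. On paths from $p$ to $q$ in $\bar X$ we have
the homotopy functionals $R'=\int\xi+\partial u\in F^1$ and
$R''=\int\xi-\dbar u\in\bar F^1$. Their difference $R''-R'$ is the constant
$-u(q)$. By $(*)$ and duality, $P_u(b_q)=u(q)$.

(ii) We write elements of the dual of the tensor algebra as words in $H_\C$. As
$\Lambda$ is a derivation, on words of length four
\[
\Lambda(w_1w_2w_3w_4)=\Lambda(w_1w_2w_3)\otimes w_4+w_1\otimes\Lambda(w_2w_3w_4).
\]
Let $u$ be a smooth potential with tensor $\xi$. Lemma \ref{R} and $(*)$ give
\[
\Lambda(\omega\,\xi)=T_u\omega,\qquad\Lambda(\xi\,\bar\psi)=-\tilde T_u\bar\psi .
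\]
If a word $w$ of length four vanishes on $[b,\zeta]=\Lambda\zeta$, then
$\Lambda w$ vanishes on $\zeta$.

First take $w=\omega\,\xi\,\bar\psi$. It is a sum of words whose first half has
type $(2,0)$, so it vanishes on $[b,\zeta]$. Hence
$\zeta(T_u\omega,\bar\psi)=\zeta(\omega,\tilde T_u\bar\psi)$. By Lemma
\ref{schur}(ii), $\zeta=c\,\theta$ on $\Omega\times\bar\Omega$ for some $c\in\C$.
As $\zeta$ is real, $\zeta=\bar c\,\theta$ on $\bar\Omega\times\Omega$.

Next choose $\omega,\psi,u$ as in Lemma \ref{schur}(i), which is possible since
$g\ge2$. Put $\tau:=(T_u\omega)\cdot\bar\psi$ and
$w:=\psi\,\bar\omega\,\bar\psi\,\omega$. Both halves of $w$ vanish on $\zeta$, so
$w$ vanishes on $[b,\zeta]$. The word $\bar\omega\,\bar\psi\,\omega$ is the complex
conjugate of $\omega\,\xi$, and therefore
\[
\Lambda w=-\tilde T_u\bar\psi\otimes\omega-\psi\otimes\overline{T_u\omega}.
\]
Evaluating on $\zeta$ gives $0=\bar c\,\tau+c\,\bar\tau=(\bar c-c)\,\tau$. Since
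$\tau\ne0$, the number $c$ is real and $\zeta=c\,\theta$.

For the last assertion, apply $\lambda_s$ to the first formula in (i), and use (ii)
with $\zeta=\lambda_s(e_q)$ and $b=\lambda_s(b_q)$. \qed

\end{document}
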